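# The Ihara determinant formula for self-similar graphs on the whole complex plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guido, Isola and Lapidus proved a determinant formula for the Ihara zeta function of a self-similar graph in a small disc about 0. We prove a determinant formula for the modulus that is valid at every complex $u\ne\pm1$, for every self-similar graph and every bounded-degree local limit of finite graphs. For self-similar graphs with connected cells, we also prove the holomorphic formula on the largest possible disc and on a further region. The global formula requires a choice of boundary conditions for the approximating graphs. We show that this is unavoidable in general, but unnecessary for the Gasket, Vicsek and Lindstrøm graphs.

## 1. Introduction

### Setting

All graphs are simple. For a graph $G$, let $|G|$ be its number of vertices, $A_G$ its adjacency matrix and $Q_G=\operatorname{diag}(\deg-1)$. Put
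$$\Delta_G(u)=I-uA_G+u^2Q_G .$$
Let $B_G$ be the non-backtracking matrix on oriented edges: $B_G(e,f)=1$ if $f$ starts where $e$ ends and $f\neq\bar e$, and $B_G(e,f)=0$ otherwise. For finite $G$, with $\chi(G)=|VG|-|EG|$, the Ihara–Bass formula [1] reads
$$Z_G(u)^{-1}=\det(I-uB_G)=(1-u^2)^{-\chi(G)}\det\Delta_G(u).\tag{1}$$

A *self-similar graph* [9] is an infinite connected graph $X$ of maximal degree $d<\infty$, exhausted by finite subgraphs $K_1\subsetneq K_2\subsetneq\cdots$ (understood to be induced), with the two properties below. The frontier $\mathcal F(K)$ of a subgraph is the set of its vertices having a neighbour outside it.

* $K_{n+1}$ is a union of isomorphic copies $\gamma K_n$, $\gamma\in\mathcal G(n,n+1)$, and a vertex shared by two copies lies in the frontier of both.
* Let $\mathcal G(n,m)$ be the set of composite maps $K_n\to K_m$. The set $F_n=\bigcup_{m\ge n}\bigcup_{\gamma\in\mathcal G(n,m)}\gamma^{-1}\mathcal F(\gamma K_n)$ satisfies $\varepsilon_n:=|F_n|/|K_n|\to0$.

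The Euler product defining the zeta function of $X$ equals [9, §6]
$$Z_X(u)=\exp\sum_{j\ge1}\frac{N_j}{j}u^j,\qquad N_j=\lim_n\frac{\operatorname{Tr}B_{K_n}^j}{|K_n|}.\tag{2}$$
Write $\Delta=\Delta_X$ and $\chi=\lim\chi(K_n)/|K_n|$, and let $\tau$ be the trace constructed in [9, §3].

### Previous results

The main theorem of Guido, Isola and Lapidus [9, §7] is
$$Z_X(u)^{-1}=(1-u^2)^{-\chi}\,{\det}_\tau\Delta(u)\tag{3}$$
for $|u|<2/(d+\sqrt{d^2+4d})$. Here $\det_\tau T=\exp\tau(\log T)$, which they define when $0$ is outside the convex hull of the spectrum of $T$. They also prove $Z_{K_n}^{1/|K_n|}\to Z_X$ on a smaller disc.

The most general subsequent results that I know are due to Lenz, Pogorzelski and Schmidt [14]. They prove the determinant formula and the approximation theorem for measure graphs, including local limits of finite graphs, within the disc $|u|<1/(d-1)$. The variants of Sato [18] and Kousaka [13] also concern small discs.

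For regular or essentially regular graphs, the problem reduces to the self-adjoint operator $A$. In that case there are results on the complement of a circle and two slits; see Clair and Mokhtari-Sharghi [5], [9, §8], and Guido and Isola [8]. For irregular graphs $\Delta(u)$ is in general not normal, and I know of no global result.

### New results

Consider sequences $(G_n)$ of finite graphs with uniformly bounded degrees and $|G_n|\to\infty$. Such a sequence *converges locally* (in the sense of Benjamini and Schramm) if, for every $r$, the law of the $r$-ball about a uniformly random vertex converges. We write $G_n\to X$, where $X$ stands for the limit. For a self-similar graph the sequence $(K_n)$ converges locally (§2), and we denote its limit by $X$ as well.

If $G_n\to X$, then $\chi=\lim\chi(G_n)/|G_n|$ exists. The empirical singular value distribution of $\Delta_{G_n}(u)$ converges to a probability measure $\nu_u$, because its even moments are averages of local quantities. The Fuglede–Kadison determinant [6] is
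$$\operatorname{Det}\Delta(u)=e^{\ell(u)},\qquad \ell(u)=\int\log t\,d\nu_u(t)\in[-\infty,\infty).$$
For $u\neq\pm1$ put
$$L(u)=\ell(u)-\chi\log|1-u^2|.$$
For finite $G$ put $L_G=|G|^{-1}\log|1/Z_G|$, and let $\mu_G$ be the counting measure of the poles of $Z_G$, with multiplicity, divided by $|G|$.

An *enlargement* of $(G_n)$ is a bounded-degree sequence $(\hat G_n)$ such that $G_n$ is an induced subgraph of $\hat G_n$ and $|\hat G_n|/|G_n|\to1$. It has the same local limit.

**Theorem A (the determinant formula on the whole plane).** *Let $G_n\to X$, with degrees at most $d$, where $d\ge2$.*

**(a)** *For every $u\in\mathbb C\setminus\{\pm1\}$,*
$$\boxed{\ \max_{H_n\to X}\ \limsup_{n\to\infty}\,|Z_{H_n}(u)|^{-1/|H_n|}=|1-u^2|^{-\chi}\operatorname{Det}(I-uA+u^2Q).\ }\tag{4}$$
*The maximum is attained, as a limit, by an enlargement of $(G_n)$ with degrees at most $d+2$.*

**(b)** *There is a finite positive measure $\mu_X$ such that $L(u)=\int\log|1-u/z|\,d\mu_X(z)$ for all $u\ne\pm1$. There is a single enlargement, with degrees at most $d+2$, for which $L_{\hat G_n}\to L$ in $L^1_{\rm loc}(\mathbb C)$ and $\mu_{\hat G_n}\to\mu_X$ weakly.*

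**(c)** *If $X$ is self-similar and $G_n=K_n$, these enlargements can be chosen so that only vertices of $F_n$ receive new neighbours.*

**(d)** *For every sequence $H_n\to X$, we have $L_{H_n}\to L$ in $L^1_{\rm loc}$ on the component of $\mathbb C\setminus\operatorname{supp}\mu_X$ containing $0$.*

Near $0$, formula (4) is the modulus of (3). It assumes no invertibility of $\Delta(u)$, and it holds also where the poles accumulate. For the holomorphic formula we obtain the optimal disc.

**Theorem B (the optimal disc).** *Let $X$ be self-similar and not a tree, with each $K_n$ connected. Let $\rho_n$ be the spectral radius of $B_{K_n}$, and set $R=1/\sup_n\rho_n$ and*
$$\Omega=\{|u|<R\}\cup\{u\notin\mathbb R:\ |u|<(d-1)^{-1/2}\}.$$

**(a)** *The Taylor series of $Z_X$ has radius of convergence exactly $R$, and $u=R$ is a singularity.*

**(b)** *$\Delta(u)$ is invertible on $\ell^2(VX)$ for all $u\in\Omega$. The function $Z_X$ extends holomorphically to $\Omega$, and (3) holds there with*
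$${\det}_\tau\Delta(u):=\exp\int_0^u\tau\big(\Delta'(z)\Delta(z)^{-1}\big)\,dz .$$
*On $\Omega\cap\{|u|<(d-1)^{-1/2}\}$, the determinant of [9] is defined and equals this one.*

**(c)** *$Z_{K_n}^{1/|K_n|}\to Z_X$ locally uniformly on $\Omega$, with the roots normalized to equal $1$ at $0$.*

The determinant in (b) is that of de la Harpe and Skandalis [10]. Always $R\ge1/(d-1)$, and $R$ can be arbitrarily close to $1$ with $d=4$: subdividing each edge of the Gasket graph into $k$ edges replaces $R$ by $R^{1/k}$. For trees, $Z_X\equiv1$.

In two important cases the global approximating graphs can be given explicitly.

**Theorem C (explicit approximation).** *Let $X$ be self-similar, with each $K_n$ connected.*

**(a)** *Suppose $|F_n|$ is bounded. Form $\hat K_n$ by joining each ordered pair $(x,y)\in F_n^2$ by a new path, with independent lengths uniform in $\{3,\dots,n^2+2\}$. Then, almost surely, $L_{\hat K_n}(u)\to L(u)$ for almost every $u\in\mathbb C$, and $\mu_{\hat K_n}\to\mu_X$.*

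**(b)** *Suppose a finite group $H$, with a homomorphism $\psi:H\to\mathbb C^\times$, acts by automorphisms on every $K_n$ so that:*

1. *each vertex of $F_n$ is fixed by some $g$ with $\psi(g)\ne1$;*
2. *for each $g\ne1$ and each $r$, only $o(|K_n|)$ vertices $x$ satisfy $\operatorname{dist}(x,gx)\le r$.*

*Then $L_{K_n}\to L$ in $L^1_{\rm loc}(\mathbb C)$, and $\mu_{K_n}\to\mu_X$ in total variation. In particular $\mu_X$ is purely atomic, and*
$$|1-u^2|^{-\chi}\operatorname{Det}\Delta(u)=\prod_z|1-u/z|^{\mu_X(\{z\})}\qquad(u\ne\pm1).$$
*This applies to the Gasket, Vicsek and Lindstrøm graphs of [9].*

**Theorem D (enlargement is necessary in general).** *There is a self-similar graph whose $K_n$ are connected and have all degrees in $\{2,4\}$, together with $c>0$ and a nonempty open subset of the unit disc, such that $L_{K_n}\le L-c$ on that subset for all large $n$. Consequently the asymptotic distribution of poles is not determined by the local limit, even among connected graphs of minimum degree at least $2$.*

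Theorems A and B apply to the fourth example of [9], the Carpet graph. I do not know whether its unmodified exhaustion converges on the whole plane.

Theorem A is a combinatorial counterpart of Śniady's theorem [19] that small Gaussian perturbations make spectra converge to Brown's measure [3]. Here the perturbed matrix must again come from a bounded-degree graph. We first find a minor of $\Delta_{G_n}(u)$ of the right size. We then use it to bound a coefficient of the zeta function of $G_n$ with paths attached, and finally we choose the lengths of those paths.

## 2. Preliminaries

**Cells.** Call $\gamma K_n$, for $\gamma\in\mathcal G(n,m)$, an *$n$-cell* of $K_m$. The $n$-cells cover all vertices and edges of $K_m$. Put $O_n=VK_n\setminus F_n$. We use the following fact.

> (∗) If $x\in O_n$, then $\gamma x$ lies in no other $n$-cell of $K_m$, and $\gamma x\notin F_m$. In particular, all edges of $K_m$ at $\gamma x$ belong to $\gamma K_n$.

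Indeed, otherwise some image $\beta x$, with $\beta\in\mathcal G(n,j)$, would lie in the frontier of a cell containing $\beta K_n$. It would then lie in $\mathcal F(\beta K_n)$, giving $x\in F_n$.

It follows that, for $n$ large,
$$1\le \frac{|\mathcal G(n,m)|\,|K_n|}{|K_m|}\le\frac1{1-\varepsilon_n}.\tag{5}$$
If $x$ is at distance greater than $r$ from $F_n$, the $r$-balls about $x$ in $K_n$ and about $\gamma x$ in $K_m$ are isomorphic. So the laws of the $r$-balls in $K_n$ and $K_m$ differ by $O((d+1)^r\varepsilon_n)$, and $(K_n)$ converges locally.

**Paths.** In a bounded-degree graph $G$, let $A_j(x,y)$ count the non-backtracking paths of length $j$ from $x$ to $y$. For small $u$ one has the standard identity (see [9, §7])
$$\Gamma_G(u):=(1-u^2)\Delta_G(u)^{-1}=\sum_{j\ge0}A_ju^j.\tag{6}$$

**Potentials.** If $G$ has degrees at most $d$, then $\mu_G$ has mass at most $d$ and is supported in $\{1/(d-1)\le|z|\le1\}$. See [12], and note that deleting leaves does not change $Z_G$. Thus $L_G=U_{\mu_G}$, where
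$$U_\mu(u)=\int\log|1-u/z|\,d\mu(z).$$
We use the following standard facts [16]. The function $U_\mu$ is subharmonic and determines $\mu$. An inequality between subharmonic functions that holds almost everywhere holds everywhere. If $\mu_n\to\mu$ weakly, with supports in a fixed compact subset of $\mathbb C\setminus\{0\}$, then
$$U_{\mu_n}\to U_\mu\ \text{ in }L^1_{\rm loc},\qquad \limsup_n U_{\mu_n}(u)\le U_\mu(u)\ \text{ for every }u.\tag{7}$$

**Lemma 1.** *The function $\ell$ is subharmonic and finite almost everywhere. If $H_n\to X$, then $\limsup L_{H_n}(u)\le L(u)$ for all $u\ne\pm1$.*

*Proof.* For $\eta>0$, consider
$$\frac1{2|H_n|}\log\det\big(\Delta_{H_n}(u)^*\Delta_{H_n}(u)+\eta\big).$$
By Cauchy–Binet, the determinant is a sum of squared moduli of polynomials, so this function is subharmonic. It dominates $|H_n|^{-1}\log|\det\Delta_{H_n}(u)|$. As $n\to\infty$, it converges locally boundedly to the continuous function $\ell_\eta(u)=\frac12\int\log(t^2+\eta)\,d\nu_u$. Finally, $\ell_\eta\downarrow\ell$ as $\eta\downarrow0$, and $\ell(0)=0$. Both assertions follow, using (1). ∎

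## 3. Large minors

For a matrix $T$, let $T[I,J]$ be the submatrix with rows $I$ and columns $J$. Let $T(I|J)$ be obtained by deleting those rows and columns. For $S\subset VG$ put
$$M_G(u,S)=\max\{|\det\Delta_G(u)(I|J)|:\ I,J\subset S,\ |I|=|J|\}.$$

**Lemma 2.** *Let $G_n\to X$ and $\ell(u)>-\infty$. There are sets $S_n\subset VG_n$ with $|S_n|=o(|G_n|)$ and*
$$\liminf_n |G_n|^{-1}\log M_{G_n}(u,S_n)\ge\ell(u).$$

*Proof.* Let $N=|G_n|$, and let $\sigma_1\ge\dots\ge\sigma_N$ be the singular values of $\Delta_{G_n}(u)$. Suppose $\eta\in(0,1)$ is not an atom of $\nu_u$. Then the proportion of $\sigma_i\le\eta$ tends to $\nu_u([0,\eta])$, and
$$\frac1N\sum_{\sigma_i>\eta}\log\sigma_i\longrightarrow\int_{t>\eta}\log t\,d\nu_u\ge\ell(u).$$
Since $\nu_u(\{0\})=0$, letting $\eta\to0$ slowly gives $k=k_n=o(N)$ with $\sigma_1\cdots\sigma_{N-k}\ge e^{N\ell(u)-o(N)}$.

This product is the norm of $\bigwedge^{N-k}\Delta_{G_n}(u)$. That matrix has order $\binom Nk=e^{o(N)}$, so one of its entries $\det\Delta_{G_n}(u)(I|J)$ has modulus at least $e^{N\ell(u)-o(N)}$. Take $S_n=I\cup J$. ∎

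**Lemma 3.** *If $X$ is self-similar and $G_n=K_n$, Lemma 2 holds with $S_n=F_n$.*

*Proof.* Fix $u$ and a large $n$. Write $O=O_n$, $f=|F_n|$ and $M=M_{K_n}(u,F_n)$. Let $C\ge1$ bound all the norms $\|\Delta_{K_m}(u)\|$, so that every minor of order $j$ has modulus at most $C^j$.

Let $\tilde\Delta$ be $\Delta_{K_n}(u)$ with its $F_n\times F_n$ block replaced by zero. Write it as $\Delta_{K_n}(u)$ minus that block, and expand the determinant of a sum into products of complementary minors. This gives
$$|\det\tilde\Delta[O\cup S,O\cup T]|\le(4C)^fM\qquad(S,T\subset F_n,\ |S|=|T|).\tag{8}$$

Now let $m>n$, and let $I,J\subset VK_m$ both have size $k$. Call $\gamma\in\mathcal G(n,m)$ *good* if $\gamma O$ is disjoint from $I\cup J$. By (∗), all but at most $2k$ maps are good. Let $g$ be the number of good maps. At most $gf+2k|K_n|$ vertices lie outside the union of the good sets $\gamma O$.

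Expand $\det\Delta_{K_m}(u)(I|J)$ as a sum over bijections from rows to columns. In a nonzero term, a row or column in $\gamma O$ is matched inside $\gamma K_n$. For each good $\gamma$, record:

* the set $\gamma S_\gamma\subset\gamma F_n$ of rows matched to columns in $\gamma O$;
* the set $\gamma T_\gamma\subset\gamma F_n$ of columns matched to rows in $\gamma O$.

There are at most $4^{gf}$ possible records. The terms with a given record sum to
$$\pm\prod_{\gamma\text{ good}}\det\tilde\Delta[O\cup S_\gamma,O\cup T_\gamma]$$
times a minor of $\Delta_{K_m}(u)$ of order at most $gf+2k|K_n|$. By (8),
$$|\det\Delta_{K_m}(u)(I|J)|\le(4C)^{2gf}M^gC^{2k|K_n|}.$$

Apply this to the minors from Lemma 2, for which $k=o(|K_m|)$. By (5), along a subsequence in $m$ we have $g|K_n|/|K_m|\to\theta_n\in[1,(1-\varepsilon_n)^{-1}]$. Hence
$$\ell(u)\le\theta_n\Big(\frac{\log M}{|K_n|}+2\varepsilon_n\log 4C\Big).$$
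Now let $n\to\infty$. ∎

## 4. Realizing minors by attaching paths

The next identity is a form of Cayley's identity for symmetric matrices; see Gårding [7] and [4]. We include a proof. Let $E_{xy}$ denote the matrix units.

**Lemma 4.** *Let $\Gamma$ be a complex symmetric matrix, and let $I,J$ be ordered index sets of size $k$, possibly overlapping. For a bijection $\pi:I\to J$, let $c_\pi$ be the coefficient of $\prod_{x\in I}t_x$ in*
$$\det\Big(\mathrm{Id}+\Gamma\sum_{x\in I}t_x(E_{x,\pi x}+E_{\pi x,x})\Big).$$
*Then $\sum_\pi\operatorname{sgn}(\pi)\,c_\pi=(k+1)!\,\det\Gamma[I,J]$.*

*Proof.* From $\det=\exp\operatorname{Tr}\log$, the coefficient of $t_1\cdots t_k$ in $\det(\mathrm{Id}+\sum t_aT_a)$ is
$$\sum_{\sigma\in\mathfrak S_k}\operatorname{sgn}(\sigma)\prod_{\text{cycles }(a_1\dots a_j)\text{ of }\sigma}\operatorname{Tr}(T_{a_1}\cdots T_{a_j}).$$
Expand each $T_a$ into its two summands. The resulting terms correspond to perfect matchings $\mathfrak m$ of the disjoint union $I\sqcup J$, together with an orientation of each cycle of $\mathfrak m\cup\pi$. If $c(\mathfrak m,\pi)$ is the number of these cycles, then
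$$c_\pi=\sum_{\mathfrak m}(-1)^{k-c(\mathfrak m,\pi)}\,2^{c(\mathfrak m,\pi)}\prod_{\{v,v'\}\in \mathfrak m}\Gamma(v,v').$$

Suppose $\mathfrak m$ pairs two elements of $J$. Composing $\pi$ with their transposition preserves $c(\mathfrak m,\pi)$ and reverses $\operatorname{sgn}\pi$. So $\mathfrak m$ contributes zero to the signed sum.

Every other $\mathfrak m$ is a bijection $\beta:I\to J$. Then $c(\beta,\pi)$ is the number of cycles of $\pi^{-1}\beta$, so $(-1)^{k-c(\beta,\pi)}=\operatorname{sgn}\pi\operatorname{sgn}\beta$. The lemma follows from $\sum_{\sigma\in\mathfrak S_k}2^{\operatorname{cyc}(\sigma)}=(k+1)!$. ∎

Take a finite graph $G$ and a list of pairs of vertices $(x_a,y_a)$, $1\le a\le q$, allowing $x_a=y_a$. Let $G(\mathbf l)$ be obtained by joining each $x_a$ to $y_a$ by a new path of length $l_a\ge3$. For a polynomial $P$, let $\|P\|$ be the largest modulus of a coefficient. For $|I|=|J|=k$, put
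$$\Phi_G(u;I,J)=(1-u^2)^{k-\chi(G)}\det\Delta_G(u)(I|J).$$
By (1), Jacobi's formula for complementary minors, and symmetry,
$$\Phi_G(u;I,J)=\pm Z_G(u)^{-1}\det\Gamma_G(u)[I,J]\tag{9}$$
as rational functions of $u$.

**Lemma 5.** *Let $u\ne\pm1$. For each list there is a polynomial $P_u(w_1,\dots,w_q)$, of degree at most $2$ in each variable, with the following properties.*

1. *$Z_{G(\mathbf l)}(u)^{-1}=P_u(u^{l_1},\dots,u^{l_q})$ for all $\mathbf l$.*
2. *Given $I,J\subset VG$ of equal size, there is a bijection $\pi:I\to J$ such that $\|P_u\|\ge|\Phi_G(u;I,J)|$ for every list containing the pairs $(x,\pi x)$, $x\in I$.*

*Proof.* Put
$$W_a(w)=\frac{w^2(E_{x_ax_a}+E_{y_ay_a})-w(E_{x_ay_a}+E_{y_ax_a})}{1-w^2}$$
and
$$P_u(w)=(1-u^2)^{|EG|}\prod_a(1-w_a^2)\cdot\det\Big(\frac{\Delta_G(u)}{1-u^2}+\sum_aW_a(w_a)\Big).$$
This is the expression appearing in the weighted Ihara formula of [20]. With $v_\pm=\delta_{x_a}\pm\delta_{y_a}$, we have
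$$W_a(w)=\frac{w}{2(1-w)}v_-v_-^{T}-\frac{w}{2(1+w)}v_+v_+^{T}.$$
A determinant is affine in the coefficient of a rank-one summand. So $P_u$ is a polynomial of degree at most $2$ in each $w_a$. Its coefficients are rational in $u$, with poles only at $\pm1$. It therefore suffices to check the identities below for small $u$.

(1) The interior of a new path of length $l$ gives a tridiagonal block $T$ of $\Delta_{G(\mathbf l)}(u)$. It has order $l-1$, diagonal entries $1+u^2$ and off-diagonal entries $-u$. With $D_j=(1-u^{2j+2})/(1-u^2)$, we have
$$\det T=D_{l-1},\qquad (T^{-1})_{11}=\frac{D_{l-2}}{D_{l-1}},\qquad (T^{-1})_{1,l-1}=\frac{u^{l-2}}{D_{l-1}}.$$
Each end of the path also adds $u^2$ to the diagonal entry of its endpoint. Taking the Schur complement therefore multiplies the determinant by $(1-u^{2l})/(1-u^2)$ and adds $(1-u^2)W_a(u^l)$ to $\Delta_G(u)$. Since $\chi(G(\mathbf l))=\chi(G)-q$, the claim follows from the Ihara–Bass formula.

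(2) For small $u$,
$$P_u(w)=Z_G(u)^{-1}\prod_a(1-w_a^2)\cdot\det\Big(\mathrm{Id}+\Gamma_G(u)\sum_a W_a(w_a)\Big).$$
Let $a_\pi(u)$ be the coefficient of the product of the $k$ variables belonging to the pairs $(x,\pi x)$. It equals $(-1)^kZ_G(u)^{-1}c_\pi$, whatever other pairs are in the list. Lemma 4 and (9) give
$$\sum_\pi\operatorname{sgn}(\pi)\,a_\pi(u)=\pm(k+1)!\,\Phi_G(u;I,J).$$
This identity extends to all $u\ne\pm1$. The sum has $k!$ terms, so one of them has the required size. ∎

Call nonzero numbers $u_1,\dots,u_p$ *admissible* if the $3^p$ products $\lambda_\beta=\prod_su_s^{\beta_s}$, $\beta\in\{0,1,2\}^p$, are distinct. Admissible numbers differ from $\pm1$, and any single $u\notin\{0,\pm1\}$ is admissible.

**Proposition 6.** *For admissible $u_1,\dots,u_p$ there is a constant $C$ with the following property. For every finite graph $G$ and $S\subset VG$, there is a graph $\hat G$, containing $G$ as an induced subgraph, such that:*

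* *there are at most $C|S|$ new vertices, all of degree at most $3$;*
* *each vertex of $S$ has two new neighbours, and the other vertices of $G$ have none;*
* $\displaystyle\prod_{s=1}^p|Z_{\hat G}(u_s)|^{-1}\ge C^{-|S|}\prod_{s=1}^p|1-u_s^2|^{-\chi(G)}M_G(u_s,S).$

*Proof.* At each $x\in S$ attach two pendant paths $x,x_1^+,\dots,x_p^+$ and $x,x_1^-,\dots,x_p^-$. Call the result $G^+$. These paths will keep the degrees bounded independently of $p$.

We have $Z_{G^+}=Z_G$. A non-backtracking path from $x_s^+$ to $y_s^-$ descends to $x$, follows an arbitrary non-backtracking path in $G$ to $y$, and ascends. So (6) gives $\Gamma_{G^+}(x_s^+,y_s^-)=u^{2s}\Gamma_G(x,y)$, also when $x=y$. For $I,J\subset S$ of size $k$, it follows from (9) that
$$\big|\Phi_{G^+}\big(u;\{x_s^+\}_{x\in I},\{y_s^-\}_{y\in J}\big)\big|=|u|^{2sk}\,|\Phi_G(u;I,J)|.$$

For each $s$, choose $I,J$ attaining $M_G(u_s,S)$. Take the bijection from $\{x_s^+\}_{x\in I}$ to $\{y_s^-\}_{y\in J}$ given by Lemma 5(2) for $G^+$ and $u_s$. Let the list consist of the pairs from all $p$ bijections. It has $q\le p|S|$ pairs, and these are vertex-disjoint. For a constant $C_1$ depending only on $u_1,\dots,u_p$,
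$$\|P_{u_s}\|\ge C_1^{-|S|}|1-u_s^2|^{-\chi(G)}M_G(u_s,S)\qquad(1\le s\le p).$$

It remains to choose the lengths. By Lemma 5(1),
$$\Psi(\mathbf l):=\prod_sZ_{G^+(\mathbf l)}(u_s)^{-1}=\sum_{\beta^1,\dots,\beta^q\in\{0,1,2\}^p}b_{\beta^1,\dots,\beta^q}\prod_{a=1}^q\lambda_{\beta^a}^{\,l_a}.$$
The numbers $b_{\beta^1,\dots,\beta^q}$ are exactly the products of one coefficient from each $P_{u_s}$. Hence $\|b\|_\infty=\prod_s\|P_{u_s}\|$.

By admissibility, the Vandermonde matrix $V=(\lambda_\beta^{\,l})_{l,\beta}$, with $3\le l\le3^p+2$, is invertible. On this range of lengths, $\Psi=V^{\otimes q}b$. So some $\mathbf l$ in this range satisfies
$$|\Psi(\mathbf l)|\ge\|V^{-1}\|_{\infty\to\infty}^{-q}\prod_s\|P_{u_s}\|.$$
Take $\hat G=G^+(\mathbf l)$. ∎

## 5. Proof of Theorem A

Let $u_1,\dots,u_p$ be admissible, with every $\ell(u_s)$ finite. Let $S_n$ be the union of the $p$ sets given by Lemma 2. In the self-similar case take $S_n=F_n$ instead, by Lemma 3; this will give **(c)**.

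Proposition 6 produces an enlargement with degrees at most $d+2$ and
$$\liminf_n\sum_sL_{\hat G_n}(u_s)\ge\sum_sL(u_s).$$
Lemma 1 gives the opposite bound for each summand. Therefore
$$L_{\hat G_n}(u_s)\to L(u_s)\qquad(1\le s\le p).\tag{10}$$

**(a)** Lemma 1 gives the inequality "$\le$" in (4). If $u=0$ or $\ell(u)=-\infty$, then $(G_n)$ itself attains equality. Otherwise use (10) with $p=1$.

**(b)** Let $u_1,u_2,\dots$ be independent standard complex Gaussians. Let $\Sigma\subset\mathbb C\times\mathbb R$ be the support of the law of $(u_1,L(u_1))$. Then $(u,L(u))\in\Sigma$ for Lebesgue-almost every $u$. Almost surely, every initial segment of $(u_s)$ is admissible, every $L(u_s)$ is finite, and the points $(u_s,L(u_s))$ are dense in $\Sigma$. Fix such a sequence.

The degree bound does not depend on $p$. So, letting $p=p_n\to\infty$ slowly enough, we obtain one enlargement satisfying (10) for every $s$.

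Let $\mu$ be any subsequential weak limit of $\mu_{\hat G_n}$. By (7), a further subsequence of $L_{\hat G_n}$ converges to $U_\mu$ almost everywhere. Lemma 1 then gives $U_\mu\le L$ almost everywhere.

By (7) and (10), $U_\mu(u_s)\ge L(u_s)$ for all $s$. If $(u,L(u))\in\Sigma$, choose $s_j$ with $(u_{s_j},L(u_{s_j}))\to(u,L(u))$. Upper semicontinuity gives
$$U_\mu(u)\ge\limsup_jU_\mu(u_{s_j})\ge L(u).$$
Thus $U_\mu=L$ almost everywhere. Both functions are subharmonic off $\pm1$, so they agree everywhere off $\pm1$. This determines $\mu=:\mu_X$. Hence the whole sequence $\mu_{\hat G_n}$ converges to $\mu_X$, and (7) completes the proof.

**(d)** Let $\mu$ be a subsequential limit of $\mu_{H_n}$. As above, $U_\mu\le U_{\mu_X}$. On the component in question, $U_\mu-U_{\mu_X}$ is subharmonic, nonpositive, and zero at $0$. By the maximum principle it vanishes identically there. Now apply (7). ∎

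## 6. Proof of Theorem B

Put $\rho=1/R$, so that $1\le\rho\le d-1$.

**(a)** Since $\operatorname{Tr}B_{K_n}^j\le d|K_n|\rho^j$, we have $N_j\le d\rho^j$.

For a lower bound, fix $n$ and take a maximal family of vertex-disjoint $n$-cells in $K_m$. Cells are connected, so every vertex is within distance $|K_n|$ of a cell of the family. The family therefore has at least $c_n|K_m|$ members, with $c_n>0$ independent of $m$. Counting closed paths inside these cells gives $N_j\ge c_n\operatorname{Tr}B_{K_n}^j$.

Hence $\limsup_j N_j^{1/j}=\rho$, and the series in (2) has radius $R$. The Taylor coefficients of its exponential are at least $N_j/j\ge0$. So $Z_X$ also has radius $R$, and $R$ is singular by Pringsheim's theorem.

Part (b) needs a bound on powers of the non-normal matrices $B_{K_n}$ that is uniform in $n$. The edge-reversal step below adapts the uniform irreducibility argument of Ortner and Woess [15].

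**Lemma 7.** *There is $C$ such that $\|B_{K_n}^j\|\le C\rho^j$ for all $j$ and all large $n$.*

*Proof.* By the packing argument above, some $K_{n_0}$ contains two disjoint cycles. Put $h=|K_{n_0}|$ and $\kappa=2hd$. Fix $n\ge n_0$ and write $B=B_{K_n}$. Call an oriented edge *extendable* if it begins a non-backtracking path of length $h$.

We claim that if $e$ is extendable, then $B^i(e,\bar e)\ge1$ for some $i\le\kappa$. Let $Y$ be the union of such a path and an $n_0$-cell containing its endpoint $z$. Then $Y$ has at most $\kappa$ oriented edges. Its core, obtained by repeatedly deleting leaves, is connected, has minimum degree at least $2$, and is not a cycle. The non-backtracking matrix of such a graph is irreducible [12].

In $Y$, the vertex $z$ is at distance less than $h$ from the core. If $e$ lay outside the core and pointed away from it, the path would move away from the core at each of its $h$ steps, which is impossible. So $e$ lies in the core or points towards it. In either case we can walk to the core, reverse direction there by irreducibility, and return along $\bar e$. A shortest such walk proves the claim.

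Let $P$ be the coordinate projection onto the edges $e$ for which both $e$ and $\bar e$ are extendable. Counting paths gives
$$B^{j+2h}=B^h(PB^jP)B^h.\tag{11}$$
For $\lambda>\rho$, the positive vector $f=\sum_{i\ge0}\lambda^{-i}B^i\mathbf 1$ satisfies $Bf\le\lambda f$. Let $\iota$ be the edge-reversal operator, so that $B^T=\iota B\iota$. By the claim, $P\iota f\le\lambda^\kappa f$ and $Pf\le\lambda^\kappa \iota f$. Hence the nonnegative matrix $T=PB^jP$ satisfies
$$Tf\le\lambda^jf,\qquad T^Tf\le\lambda^\kappa P\iota B^jf\le\lambda^{j+2\kappa}f.$$
The Schur test gives $\|T\|\le\lambda^{j+\kappa}$. Let $\lambda\downarrow\rho$, and use (11) and $\|B\|\le d-1$. ∎

**(b)** For $j\ge1$, the number $A_j(x,y)$ is the sum of $B^{j-1}(e,e')$ over edges $e$ starting at $x$ and $e'$ ending at $y$. So $\|A_j\|\le d\|B^{j-1}\|$. The matrices $A_j$ of $K_n$ increase entrywise to that of $X$. By Lemma 7, $\|A_j\|=O(\rho^j)$ on $\ell^2(VX)$.

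The series (6) therefore converges in norm for $|u|<R$. By analytic continuation, its product with $\Delta(u)$ on either side is $(1-u^2)I$. Since $R\le1$, the operator $\Delta(u)$ is invertible for $|u|<R$.

For non-real $u$ with $|u|^2<1/(d-1)$, we follow Kotani and Sunada [12]. The operator
$$\operatorname{Im}\big(u^{-1}\Delta(u)\big)=(\operatorname{Im}u)\,(Q-|u|^{-2})\tag{12}$$
is strictly definite. So the closed numerical range of $\Delta(u)$, which contains the convex hull of its spectrum, omits $0$.

Thus $\Delta(u)$ is invertible throughout the star-shaped domain $\Omega$, and its inverse lies in the unital C\*-algebra generated by $A$ and $Q$. The function $\det_\tau\Delta(u)$ in (b) is holomorphic and zero-free on $\Omega$, and equals $\exp\tau\log\Delta(u)$ near $0$. By (3) near $0$, the function $(1-u^2)^\chi/\det_\tau\Delta(u)$ continues $Z_X$ to $\Omega$.

For real $u\in(-R,R)$, the self-adjoint invertible operator $\Delta(u)$ is positive, by continuity from $u=0$. Together with (12), this shows that the determinant of [9] is defined on the connected set $\Omega\cap\{|u|^2<1/(d-1)\}$. It is analytic there [9, §4], so the two determinants agree.

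**(c)** The poles of $Z_{K_n}$ have modulus at least $R$, and (12) applies to $K_n$ as well. So they lie in the compact set $\{|z|\le1\}\setminus\Omega$. For such $z$ and $u\in\Omega$ we have $u/z\notin[1,\infty)$, because $\Omega$ is star-shaped. Hence the functions
$$|K_n|^{-1}\log Z_{K_n}(u)=-\int\operatorname{Log}(1-u/z)\,d\mu_{K_n}(z)$$
are holomorphic and locally uniformly bounded on $\Omega$. Their Taylor coefficients at $0$ converge to those of $\log Z_X$, by (2). Vitali's theorem completes the proof. ∎

## 7. Proof of Theorem C

**(a)** By (5), $|K_n|$ grows at least exponentially. So $n^2=o(|K_n|)$, and $(\hat K_n)$ is an enlargement.

Fix $u$ with $|u|\notin\{0,1\}$ and $\ell(u)>-\infty$. Let $P_u$ be the polynomial of Lemma 5 for $K_n$ and the list $F_n^2$. It has a bounded number $q$ of variables. Lemmas 3 and 5(2) give
$$\liminf_n|K_n|^{-1}\log\|P_u\|\ge L(u).$$

The numbers $u^l$, $3\le l\le n^2+2$, have moduli at most $e^{O(n^2)}$ and mutual distances at least $e^{-O(n^2)}$. Apply Lagrange interpolation at any three of them. It shows that every polynomial $r$ of degree at most $2$ satisfies $|r(u^l)|\ge e^{-O(n^2)}\|r\|$ for all but at most two values of $l$.

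Substitute the random values into $P_u$ one variable at a time. At each step apply this estimate to the one-variable polynomial containing a largest coefficient. With probability at least $1-2q/n^2$, we obtain
$$|Z_{\hat K_n}(u)|^{-1}\ge e^{-O(n^2)}\|P_u\|.$$
By Borel–Cantelli and Lemma 1, $L_{\hat K_n}(u)\to L(u)$ almost surely. By Fubini, almost surely this holds for almost every $u$. Then (7) shows that every subsequential limit of $\mu_{\hat K_n}$ is $\mu_X$.

**(b)** The use of symmetry to produce localized eigenfunctions is due to Barlow and Kigami [2], and Sabot [17] proved their completeness for Laplacians on nested fractals. We need a version for the non-commuting pair $A,Q$.

Let $\mathcal E_n\subset\ell^2(VK_n)$ be the largest subspace that is invariant under both $A_{K_n}$ and $Q_{K_n}$ and consists of functions vanishing on $F_n$. Put $e_n=\dim \mathcal E_n/|K_n|$. We first show that $e_n\to1$.

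By (∗), transporting a function in $\mathcal E_n$ by $\gamma$ and extending it by zero commutes with $A$ and $Q$. The results vanish on $F_m$, and have disjoint supports for distinct $\gamma$. Thus
$$\mathcal E_{n,m}:=\bigoplus_{\gamma\in\mathcal G(n,m)}\gamma \mathcal E_n\subset \mathcal E_m.\tag{13}$$
By (5), $\dim \mathcal E_{n,m}\ge e_n|K_m|$. So $e_n$ increases to a limit $e\le1$.

Let $T_g$ be the permutation operator of $g\in H$ on $\ell^2(VK_m)$, and consider the orthogonal projection
$$\Pi=|H|^{-1}\sum_g\overline{\psi(g)}\,T_g.$$
Its range is invariant under $A$ and $Q$. By hypothesis 1, functions in its range vanish on $F_m$. So the range lies in $\mathcal E_m$. If $P$ is the orthogonal projection onto $\mathcal E_{n,m}$, it follows that
$$\operatorname{Tr}\Pi\le\operatorname{Tr}(\Pi P)+(e-e_n)|K_m|.$$

The entries of $P$ have modulus at most $1$ and vanish between vertices at distance greater than $|K_n|$. By hypothesis 2, for $g\neq1$ and $n$ fixed, both $\operatorname{Tr}T_g$ and $\operatorname{Tr}(T_gP)$ are $o(|K_m|)$. Dividing by $|K_m|$ and letting $m\to\infty$ gives
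$$\frac1{|H|}\le\frac e{|H|}+e-e_n.$$
Letting $n\to\infty$ gives $e=1$.

Now let $p_n(u)=\det(\Delta_{K_n}(u)|_{\mathcal E_n})$, and let $\alpha_n$ be its zero-counting measure divided by $|K_n|$. By (13), $p_n^{|\mathcal G(n,m)|}$ divides $p_m$. So $\alpha_m\ge\alpha_n$ by (5). These measures have mass at most $2$, so they converge in total variation to a purely atomic measure $\alpha$.

The quotient $\det\Delta_{K_n}/p_n$ is a polynomial of degree at most $2(1-e_n)|K_n|=o(|K_n|)$. By (1),
$$\mu_{K_n}\longrightarrow\alpha-\chi(\delta_1+\delta_{-1})\quad\text{in total variation.}$$

To identify this limit, take the enlargement $(\hat K_n)$ from Theorem A(b),(c). It is attached only at $F_n$. So $\mathcal E_n$ is also invariant under $\Delta_{\hat K_n}(u)$, with the same action, and has codimension $o(|K_n|)$. Thus $\mu_{\hat K_n}$ has the same limit as $\mu_{K_n}$, and this limit is $\mu_X$. The remaining assertions follow from (7) and Theorem A(b).

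Finally, consider the Gasket, Vicsek and Lindstrøm graphs. Here $K_n$ is inscribed in a regular triangle, square or hexagon, and $F_n$ is contained in the set of corners. Let $H$ be the dihedral group and $\psi$ the determinant. Each corner is fixed by a reflection, so hypothesis 1 holds.

The vertices lie in a plane lattice, and the edges have equal length. A vertex moved a bounded distance by $g\ne1$ lies within a bounded distance of a fixed line. There are respectively $O(2^n)$, $O(3^n)$ and $O(3^n)$ such vertices, while $|K_n|$ has order $3^n$, $5^n$ and $7^n$. So hypothesis 2 holds. ∎

## 8. Proof of Theorem D

Tridiagonal Toeplitz matrices with unequal off-diagonal entries are sensitive to boundary conditions, as in the Hatano–Nelson model [11]. We find such a matrix inside an undirected graph.

Let $Y_N$ have vertices $(j,a)$, for $0\le j\le N$ and $a\in\mathbb Z/4$. Join $(j,a)$ to $(j+1,a)$ by an edge, and join $(j,a)$ to $(j+1,a+1)$ by a path of length $2$ through a new midpoint. Then $Y_N$ is connected, has $8N+4$ vertices, and has degrees in $\{2,4\}$.

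Put $K_n=Y_{2^n}$ and $X=\bigcup K_n$. This graph is self-similar: $\mathcal G(n,n+1)$ consists of the identity and the shift by $2^n$, and $|F_n|=8$. For $\omega^4=1$ put
$$b=1+2u^2+3u^4,\qquad t_\omega=u(1+u^2+\omega u).$$
Let $\lambda_\omega$ be a root of $\lambda^2-b\lambda+t_\omega t_{\bar\omega}$ of largest modulus. Its modulus is continuous in $u$. We work near $u_0=is$, where $s=(\sqrt5-1)/2$. There $b\ne0$, so $\lambda_\omega\ne0$.

**The limit determinant.** Identifying levels $0$ and $N$ of $Y_N$ gives graphs with the same local limit and a free action of $\mathbb Z/N\times\mathbb Z/4$. The Fourier transform splits their matrices $\Delta(u)$ into the blocks
$$\begin{pmatrix}1+3u^2-u(z+z^{-1})&-u(1+\bar\omega z^{-1})\\-u(1+\omega z)&1+u^2\end{pmatrix},\qquad z^N=\omega^4=1 .$$
So $\nu_u$ is the singular value distribution of this block, averaged over $\omega$ and over $z$ on the unit circle. The determinant of the block is
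$$b-t_\omega z-t_{\bar\omega}z^{-1}=\lambda_\omega\Big(1-\frac{t_\omega z}{\lambda_\omega}\Big)\Big(1-\frac{t_{\bar\omega}}{\lambda_\omega z}\Big).$$
Since $|t_\omega t_{\bar\omega}|\le|\lambda_\omega|^2$, Jensen's formula gives
$$\ell(u)=\frac18\sum_\omega\log\max\big(|\lambda_\omega|,|t_\omega|,|t_{\bar\omega}|\big).\tag{14}$$

**The finite determinants.** For $Y_N$, take the Fourier transform in $a$ and eliminate the midpoints. This gives
$$\det\Delta_{Y_N}(u)=(1+u^2)^{-4}\prod_\omega\det T_\omega.$$
Here $T_\omega$ is tridiagonal of order $N+1$, with off-diagonal entries $-t_\omega$ and $-t_{\bar\omega}$. Its diagonal entries equal $b$, except for the first and last, which equal $1+u^2+u^4$. The three-term recurrence for tridiagonal determinants gives $|\det T_\omega|=O(N|\lambda_\omega|^N)$, uniformly near $u_0$. Hence
$$\frac{\log|\det\Delta_{Y_N}(u)|}{|Y_N|}\le\frac18\sum_\omega\log|\lambda_\omega|+o(1).\tag{15}$$

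**Comparison.** At $u_0$, using $s^2=1-s$, we find
$$t_i=0,\qquad |t_{-i}|=2-2s,\qquad \lambda_{\pm i}=b=5-7s.$$
Since $3/5<s<5/7$, we have $0<5-7s<2-2s$. So (14) strictly exceeds the main term of (15) at $u_0$. By continuity, the gap is bounded below on a neighbourhood of $u_0$. With (1), this proves the first assertion.

By (7), no subsequence of $\mu_{K_n}$ converges to $\mu_X$. On the other hand, take the enlargement of Theorem A(b) and repeatedly delete its leaves. This changes no zeta function and removes no vertex of $K_n$. The resulting graphs are connected, have minimum degree at least $2$, and have the same local limit as $(K_n)$. Their pole measures converge to $\mu_X$. ∎

## References

1. H. Bass, *The Ihara–Selberg zeta function of a tree lattice*, Internat. J. Math. 3 (1992).
2. M. T. Barlow, J. Kigami, *Localized eigenfunctions of the Laplacian on p.c.f. self-similar sets*, J. London Math. Soc. 56 (1997).
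3. L. G. Brown, *Lidskiĭ's theorem in the type II case*, in Geometric Methods in Operator Algebras (Kyoto, 1983), 1986.
4. S. Caracciolo, A. D. Sokal, A. Sportiello, *Algebraic/combinatorial proofs of Cayley-type identities for derivatives of determinants and pfaffians*, Adv. Appl. Math. 50 (2013).
5. B. Clair, S. Mokhtari-Sharghi, *Convergence of zeta functions of graphs*, arXiv:math/0007094.
6. B. Fuglede, R. V. Kadison, *Determinant theory in finite factors*, Ann. of Math. 55 (1952).
7. L. Gårding, *Extension of a formula by Cayley to symmetric determinants*, Proc. Edinburgh Math. Soc. 8 (1948).
8. D. Guido, T. Isola, *Zeta functions for infinite graphs and functional equations*, arXiv:1303.1329.
9. D. Guido, T. Isola, M. L. Lapidus, *A trace on fractal graphs and the Ihara zeta function*, Trans. Amer. Math. Soc. 361 (2009), 3041–3070.
10. P. de la Harpe, G. Skandalis, *Déterminant associé à une trace sur une algèbre de Banach*, Ann. Inst. Fourier 34 (1984).
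11. N. Hatano, D. R. Nelson, *Localization transitions in non-Hermitian quantum mechanics*, Phys. Rev. Lett. 77 (1996).
12. M. Kotani, T. Sunada, *Zeta functions of finite graphs*, J. Math. Sci. Univ. Tokyo 7 (2000).
13. T. Kousaka, *A generalized Ihara zeta function formula for simple graphs with bounded degree*, arXiv:1712.06363.
14. D. Lenz, F. Pogorzelski, M. Schmidt, *The Ihara zeta function for infinite graphs*, arXiv:1408.3522.
15. R. Ortner, W. Woess, *Non-backtracking random walks and cogrowth of graphs*, arXiv:math/0403414.
16. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
17. C. Sabot, *Pure point spectrum for the Laplacian on unbounded nested fractals*, J. Funct. Anal. 173 (2000).
18. I. Sato, *Bartholdi zeta functions of fractal graphs*, Electron. J. Combin. 16 (2009), R30.
19. P. Śniady, *Random regularization of Brown spectral measure*, J. Funct. Anal. 193 (2002).
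20. Y. Watanabe, K. Fukumizu, *Graph zeta function in the Bethe free energy and loopy belief propagation*, Advances in Neural Information Processing Systems 22 (2009).
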